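# Tight Regret for Multilateral Trade at Every Level of Subsidy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker repeatedly posts prices to $d$ agents, trades only if all accept, and observes only whether trade happened. It may lose at most $V$ over $T$ rounds. For bilateral trade ($d=2$), the minimax regret in gains from trade is known as a function of $T$ and $V$. We determine it, up to logarithmic factors, for every $d$ and every $V$, with adversarial values. Without subsidy the regret exponent tends to $1$ as $d$ grows, but a subsidy of $T^{1/4}$ restores the bilateral rate $T^{3/4}$ for every $d$. For profit maximization we prove $\tilde O(T^{3/4})$ adversarial regret for every $d$, and we show that no smaller exponent works for all $d$.

## 1. Introduction

### Model

There are $\tau$ buyers and $d-\tau$ sellers, where $1\le\tau\le d-1$. In each of $T$ rounds, new agents arrive with values in $[0,1]$, fixed in advance by an adversary. The learner posts a price to each agent. Trade happens if all accept, and the learner observes only this bit.

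Replace each buyer's value $v$ by $1-v$, and likewise each buyer's price. The values become a vector $c\in[0,1]^d$ and the prices become an *offer* $x\in[0,1]^d$. Write $|x|=\sum_i x_i$ and $g(x)=\tau-|x|$. The trade indicator, gains from trade and profit are

$$z(x,c)=\mathbf 1\{c\le x\},\qquad \mathrm{GFT}(x,c)=g(c)\,z(x,c),\qquad \mathrm{Profit}(x,c)=g(x)\,z(x,c).$$

A learner has *subsidy $V$* if its total profit is almost surely at least $-V$ on every sequence. The case $V=0$ is global budget balance. The learner's regret is

$$\max_{x:\,g(x)\ge0}\ \sum_{t}\mathrm{GFT}(x,c_t)-\mathbb E\sum_t\mathrm{GFT}(x_t,c_t).$$

Let $\mathrm{Reg}_d(T,V)$ be the minimax regret with subsidy $V$. *Profit regret* is defined in the same way, with Profit in place of GFT and no budget constraint.

### Previous results

**Gains from trade.** For $d=2$ and $V=0$, Bernasconi, Castiglioni, Celli and Fusco [3] proved the bounds $\tilde O(T^{3/4})$ and $\Omega(T^{5/7})$. Chen, Jin, Lu and Zhang [10] proved $\Omega(T^{3/4})$. Lunghi, Castiglioni and Marchesi [14] found the whole bilateral trade-off: the regret is $\tilde\Theta(TV^{-1/3})$ for $T^{3/4}\le V\le T^{6/7}$, and the rate is constant in $V$ on either side of this range. I know of no earlier bound in this model for $d\ge3$.

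**Profit.** The one-buyer lower bound $\Omega(T^{2/3})$ [12] was recently matched for $d=2$, even with adversarial values [4]; see also [6, 7]. For general $d$, the best known upper bounds were $\tilde O(T^{3/4})$ for i.i.d. values [5] and the generic grid bound $\tilde O(T^{(d+1)/(d+2)})$ for adversarial values. The best lower bound remained $\Omega(T^{2/3})$. This gap is posed as an open problem in [2, 5, 6].

### New results

**Theorem 1.** Fix $d\ge3$ and let $k=d-2$. Up to factors polylogarithmic in $T$, the minimax regret is as follows.

| Subsidy | $\mathrm{Reg}_d(T,V)$ |
|---|---|
| $0\le V\le T^{3/4}$ | $T^{3/4}+\min\{T^{k/(k+1)},\ (T/V)^{k/(k+2)}\}$ |
| $T^{3/4}\le V\le T^{(4k+2)/(4k+3)}$ | $(T^{3k}/V)^{1/(4k-1)}$ |
| $V\ge T^{(4k+2)/(4k+3)}$ | $T^{(3k+2)/(4k+3)}$ |

The learners respect the budget after every round. The lower bounds hold even if the budget is required only in expectation at time $T$. The theorem has four consequences.

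- Under global budget balance the exponent is $\max\{\frac34,\frac{d-2}{d-1}\}$. Five agents are no harder than two, but the exponent tends to $1$.
- A subsidy of $T^{1/4}$ gives regret $\tilde O(T^{3/4})$ for every $d$. In bilateral trade, subsidies below $T^{3/4}$ do not change the rate.
- With unlimited subsidy the exponent is $\frac{3d-4}{4d-5}$.
- Three agents have exactly the bilateral trade-off. Adding a seller of value $0$ therefore recovers the one-bit upper bounds of [3, 14] for expected regret.

**Theorem 2.** For every $d\ge3$, the minimax profit regret is $\tilde O(T^{3/4})$ with adversarial values. It is $\Omega(T^{(3d-3)/(4d-3)})$ even with i.i.d. values.

Thus the rate $T^{2/3}$ is impossible from four agents on, and $3/4$ is the best exponent valid for all $d$. The exact profit exponent for each fixed $d\ge3$ remains open.

### Methods and credit

Lemma 4 reduces adversarial learning to approximating rewards from above under a *known* distribution. Its proof uses the information-ratio and exploration-by-optimization method [11, 13, 15]. A related minimax construction is used for bilateral profit in [4].

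The use of dyadic boxes follows [5]. Writing gains from trade as integrals of trade indicators follows [8, 14]. Earning a budget before spending it is due to [3], and adapting the grid to the mass near the diagonal is due to [14]. Lower bounds that separate informative offers from good offers appear in [3, 9, 10, 14].

The main new ingredients are the geometric bound in Section 4, the nearly self-financing search in Section 5, and the multidimensional hard instances in Sections 6 and 7.

## 2. Preliminaries

Throughout, $T$ is large, $L=\lceil\log_2T\rceil+2$, and $C$ denotes constants that depend only on $d$. The notation $\tilde O$ hides factors $L^{O(d)}$.

We may assume that the best fixed offer for GFT satisfies $g(x)=0$. Indeed, raising an offer to this hyperplane adds only trades with $g(c)\ge0$.

**Passing.** To *pass* is to offer $0$ and ignore the outcome. Any resulting profit and GFT are nonnegative, and we count them as zero. Our GFT learners have a safeguard: if the next offer could break the budget, they pass forever. We show that this happens with probability $O(1/T)$, so it adds $O(1)$ regret.

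**Lemma 3.** Let $\xi_t\in[0,1]$ be adapted, with conditional means $m_t$. With probability at least $1-2T^{-4}$, all partial sums satisfy

$$\sum\xi_t\le2\sum m_t+4\ln T,\qquad \sum m_t\le 2\sum\xi_t+8\ln T.$$

*Proof.* Both $\exp\sum(\xi_t-2m_t)$ and $\exp\sum(m_t/2-\xi_t)$ are supermartingales. Apply Ville's inequality. ∎

**The grid.** Let $K\in[T,2T)$ be a power of two and let $Y=\{0,1/K,\dots,1\}^d$. For a power of two $u\le1$, let $x^u$ be $x$ with each coordinate rounded up to a multiple of $u$.

For offers in $Y$, replacing $c_t$ by $c_t^{1/K}$ leaves the feedback unchanged. Rounding both the values and the benchmark offer costs $O(1/K)$ per round, for either objective. In Sections 3 and 4 we therefore assume that all of them lie in $Y$.

A *dyadic interval* consists of the grid values with indices in $\{j2^h,\dots,(j+1)2^h-1\}$, where $2^h\le K$. A *dyadic box* is a product of dyadic intervals. We use three elementary facts in dimension at most $d$.

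- **(D1)** Each point lies in at most $L^d$ dyadic boxes. So, for a measure $m$ and a set $E$, at most $L^dm(E)/\theta$ dyadic boxes inside $E$ have mass at least $\theta$.
- **(D2)** For $x\le a$, the set $\{c\le a\}\setminus\{c\le x\}$ is a disjoint union of at most $D=d(2L)^d$ dyadic boxes.
- **(D3)** The indicator of a box is a signed sum of at most $2^d$ indicators $\mathbf 1\{c\le y\}$.

## 3. From one-sided approximation to regret

A *test* is a function $f=\sum_{y\in Y}a_y\,z(y,\cdot)$. Its norm is $\|f\|=\sum_y|a_y|$.

**Lemma 4.** Let $X\subseteq Y$, let $\phi:Y\times Y\to[-d,d]$ be a reward, and let $\Pi_0$ be a polytope of distributions on $Y$. Suppose that for every distribution $\mu$ on $Y$ there is a family $\mathcal F$ of tests with $\sum_{f\in\mathcal F}\|f\|^2\le Z$ and the following property. For each $x\in X$, some linear combination $U_x$ of members of $\mathcal F$, with absolute coefficients summing to at most $J$, satisfies

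$$U_x(c)\ge\phi(x,c)\ \text{ for all }c,\qquad \mathbb E_\mu U_x\le\max_{\pi\in\Pi_0}\mathbb E_{\pi\otimes\mu}\,\phi+\beta ,$$

where $\beta\ge0$. Then for each $\alpha\in(0,1]$ there is a learner whose expected regret against each $x\in X$, over any sequence of at most $T$ rounds, is

$$O\big(T(\alpha+\beta)+J\sqrt{TZL/\alpha}\big).$$

It draws every offer from a distribution $(1-\alpha)\pi_0+\alpha\pi_1$ with $\pi_0\in\Pi_0$.

*Proof.* The learner keeps a distribution $w_t$ on $X$, initially uniform. In round $t$ it chooses a distribution $\pi$ of the stated form. For each offer $y$ and bit $b$, it also chooses a distribution $w_{y,b}$ on $X$ with entries at least $1/(T\cdot\#X)$. These choices minimize

$$\max_{x\in X,\ c\in Y}\ \sum_y\pi(y)\Big[\phi(x,c)-\phi(y,c)-\lambda\ln\frac{w_{y,z(y,c)}(x)}{w_t(x)}\Big].\tag{1}$$

It then posts $y\sim\pi$, observes $b$, and sets $w_{t+1}=w_{y,b}$.

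In the variables $\pi(y)$ and $\pi(y)w_{y,b}(x)$, the feasible set is a polytope and the sum in (1) is continuous and convex. By the minimax theorem, it suffices to bound its expectation for each known joint law $P$ of $(x,c)$.

Let $\mu$ be the law of $c$, and let $\pi_0\in\Pi_0$ be optimal for $\mu$. To sample $\pi_1$, pick $f\in\mathcal F$ with probability $\|f\|^2/Z$, and then pick $y$ with probability $|a_y|/\|f\|$. Assign leftover probability arbitrarily. Let $w_{y,b}$ be the posterior of $x$ given $z(y,c)=b$, mixed with weight $1/T$ on the uniform distribution. Put

$$h_x(y)=P(c\le y\mid x)-P(c\le y),\qquad v_x=\sum_y\pi(y)h_x(y)^2.$$

For fixed $y$, the expected logarithm in (1) is at least the mutual information between $x$ and $z(y,c)$, minus $2/T$. By Pinsker's inequality, this is at least $2\,\mathbb E\,h_x(y)^2-2/T$.

For $f\in\mathcal F$, Cauchy–Schwarz gives

$$\big(\mathbb E[f\mid x]-\mathbb E_\mu f\big)^2\le\|f\|\sum_y|a_y|\,h_x(y)^2\le Zv_x/\alpha .$$

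Hence

$$\mathbb E[\phi(x,c)\mid x]\le\mathbb E_\mu U_x+J\sqrt{Zv_x/\alpha}\le\mathbb E_\mu U_x+2\lambda v_x+\frac{J^2Z}{8\alpha\lambda}.$$

The value of (1) is therefore at most $\beta+2d\alpha+J^2Z/(8\alpha\lambda)+2\lambda/T$.

Sum over rounds for a fixed $x$. The logarithms telescope in expectation and contribute at most $\lambda\ln\#X=O(\lambda L)$. Optimizing $\lambda$ proves the bound. ∎

**Proof of the upper bound in Theorem 2.** Take $X=Y$ and $\phi=\mathrm{Profit}$, and let $\Pi_0$ contain all distributions. Set $\alpha=\theta=T^{-1/4}$.

Let $\mathcal F$ consist of the constant $1$ and the indicators of the dyadic boxes of $\mu$-mass at least $\theta$. By (D1) and (D3), $Z=\tilde O(1/\theta)$.

If $g(x)<0$, take $U_x=0$. Otherwise, partition $\{c\not\le x\}$ by (D2) and take $U_x=g(x)(1-\sum_B\mathbf 1_B)$, summing only over the boxes of mass at least $\theta$. Then $J=\tilde O(1)$ and $\beta=dD\theta$. Lemma 4 gives regret $\tilde O(T^{3/4})$. ∎

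## 4. Upper bound for large subsidies

**Proposition 5.** Let $T^{3/4}\le V\le T^{(4k+2)/(4k+3)}$. There is a learner with subsidy $V$ and regret $\tilde O\big((T^{3k}/V)^{1/(4k-1)}\big)$ over any sequence of at most $T$ rounds.

This proves the upper bounds in the last two rows of Theorem 1, since extra subsidy can be left unused.

The idea is that raising a near-optimal offer cannot add much surplus, because otherwise the subsidy could buy that surplus. Little surplus therefore lies just outside the trade regions of near-optimal offers, and few tests suffice to describe it.

*Proof.* Let $u_0\le1$ be the smallest power of two that is at least $(T^3/V^4)^{1/(4k-1)}$. Set

$$r=\frac V{8dT},\qquad \varepsilon=u_0^k\,r,\qquad N=\frac{u_0}{\varepsilon}=\frac{u_0^{1-k}}r .$$

The range of $V$ gives $1/K\le r\le u_0$. We apply Lemma 4 with $\phi=\mathrm{GFT}$, $\alpha=\varepsilon$, and

$$X=\{x^{1/K}:g(x)=0\},\qquad \Pi_0=\{\pi:\mathbb E_\pi\max(-g,0)\le2dr\}.$$

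Fix $\mu$. Write $G(y)=\mathbb E_\mu\mathrm{GFT}(y,c)$ and $G^*=\max_{\pi\in\Pi_0}\mathbb E_\pi G$. For $x\in X$ let $\Delta(x)=G^*-G(x)\ge0$. A *scale* is a power of two $u\in[u_0,1]$. For $x\in X$ we have $-du\le g(x^u)\le0$.

**Step 1: surplus just outside one offer.** Playing $x^u$ with probability $r/u$ and $x$ otherwise belongs to $\Pi_0$. Hence $G(x^u)-G(x)\le(u/r)\Delta(x)$.

For a point $a$ of the grid of mesh $u$, put

$$\omega_u(a)=\mu\{c\le a:\ |a-c|\le2du\}.$$

Each $c$ is counted for at most $C$ points $a$, so $\sum_a\omega_u(a)\le C$.

For $c\le x^u$ we have $g(c)\ge|x^u-c|-du$. Consequently,

$$|x^u-c|\le2g(c)+2du\,\mathbf 1\{|x^u-c|\le2du\}.$$

Integrating over $\{c\le x^u,\ c\not\le x\}$ gives

$$\mathbb E_\mu\big[\,|x^u-c|\ \mathbf 1\{c\le x^u,\ c\not\le x\}\big]\le \frac{2u}r\Delta(x)+2du\,\omega_u(x^u).\tag{2}$$

**Step 2: anchors.** Call $a$ *crowded* at scale $u$ if $\omega_u(a)>u_0^k$. Each scale has at most $Cu_0^{-k}$ crowded points.

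If $x^{u_0}$ is crowded, let $u(x)=u_0$. Otherwise, let $u(x)$ be the largest scale such that $x^v$ is uncrowded at every scale $v\le u(x)$. The *anchor* of $x$ is the pair $(x^{u(x)},u(x))$.

An anchor is crowded, or rounds up to a crowded point at the next scale, or has scale $1$. So there are at most $CLu_0^{-k}\le CLN$ anchors.

**Step 3: writing GFT in terms of tests.** Let $c_{-i}$ denote $c$ without coordinate $i$. Put $Q_i(y)=\{c_{-i}:c_{-i}\le y_{-i}\}$. For a dyadic interval $I$, let

$$w_I(c_i)=\#\{t\in I:t\ge c_i\}/K.$$

Partition the grid values strictly below $x_i$ into a set $\mathcal I(x_i)$ of at most $L$ dyadic intervals. Their functions $w_I$ sum to $(x_i-c_i)_+$. Therefore

$$H_x(c):=|x-c|\,z(x,c)=\sum_i\sum_{I\in\mathcal I(x_i)}w_I(c_i)\,\mathbf 1_{Q_i(x)}(c_{-i}).$$

For $x\in X$ we have $\mathrm{GFT}(x,c)\le H_x(c)\le\mathrm{GFT}(x,c)+d/K$. By (D3), for any box $B$ the function $w_I(c_i)\mathbf 1_B(c_{-i})$ is a test of norm at most $2^d\,\#I/K$.

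**Step 4: surplus just outside all near-optimal offers.** Fix $i$, $I$ and $\eta\ge\varepsilon$, and write $Q=Q_i$. Define a measure and two sets by

$$m(B)=\mathbb E_\mu[w_I(c_i)\mathbf 1_B(c_{-i})],\qquad A=\{x\in X:\Delta(x)\le\eta,\ I\in\mathcal I(x_i)\},$$

$$E=\bigcup_{x\in A}\big(Q(x^{u(x)})\setminus Q(x)\big).$$

We claim that

$$m(E)\le CLN\eta.\tag{3}$$

For $x\in A$ we have $w_I(c_i)\le(x_i-c_i)_+$. So (2) gives

$$m\big(Q(x^u)\setminus Q(x)\big)\le 2u\eta/r+2du\,\omega_u(x^u).\tag{4}$$

If $x^u$ is uncrowded, this is at most $Cu\eta/r$, because $u_0^k=\varepsilon/r\le\eta/r$.

First consider $E'=\bigcup_{x\in A}\big(Q(x^{u(x)})\setminus Q(x^{u_0})\big)$. It is covered by the slabs

$$\{c_{-i}\in Q(x^u):\ c_j>x_j^{u/2}\},\qquad x\in A,\quad u_0<u\le u(x),\quad j\ne i.$$

Each slab has mass at most $Cu\eta/r$ by (4).

Fix $u$, $j$, and one of the $O(1/u)$ possible values of $x_j^{u/2}$. This value determines $x^u_j$. The slab then depends only on the $k$ coordinates of $x^u$ other than $i$ and $j$, and it grows with them.

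The $k$-dimensional grid of mesh $u$ is covered by $O(u^{1-k})$ chains parallel to $(1,\dots,1)$. On each chain, the largest slab that occurs contains the others. Thus $O(u^{-k})$ slabs suffice at scale $u$. Since $k\ge1$,

$$m(E')\le\sum_uCu^{1-k}\eta/r\le CLN\eta.$$

Next, for each anchor and each $j\ne i$, select an $x\in A$ with that anchor and with $x_j$ as small as possible, if one exists. Every point of $E$ lies in $Q(x^{u(x)})\setminus Q(x)$ for some selected $x$. It therefore lies in $E'$, or in $Q(x^{u_0})\setminus Q(x)$ for a selected $x$.

There are at most $CLu_0^{-k}$ selected offers. A crowded point at scale $u_0$ equals $x^{u_0}$ for at most $d$ of them, since it is then their anchor. By (4),

$$m(E\setminus E')\le CLu_0^{-k}\cdot u_0\eta/r+Cu_0\le CLN\eta,$$

where we used $u_0=N\varepsilon$. This proves (3).

**Step 5: the approximations.** Given $x\in X$, let $\eta$ be the smallest of $\varepsilon,2\varepsilon,4\varepsilon,\dots$ that is at least $\Delta(x)$.

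For each $i$ and each $I\in\mathcal I(x_i)$, partition $Q_i(x^{u(x)})\setminus Q_i(x)$ by (D2). Keep the boxes with $m(B)\ge\eta/(2dLD)$, where $m$ is the measure of Step 4 for this $i$ and $I$. Set

$$U_x(c)=\sum_i\sum_{I\in\mathcal I(x_i)}w_I(c_i)\Big(\mathbf 1_{Q_i(x^{u(x)})}-\sum_{B\text{ kept}}\mathbf 1_B\Big)(c_{-i}).$$

Then $U_x\ge H_x$, and the discarded boxes have total mass at most $\eta/2\le\Delta(x)+\varepsilon$. Hence

$$\mathbb E_\mu U_x\le G^*+\varepsilon+d/K.$$

For fixed $(i,I,\eta)$, all kept boxes lie in $E$. By (D1) and (3) there are $\tilde O(N)$ of them. The anchors add $\tilde O(N)$ tests. There are $O(L)$ values of $\eta$, and $\sum_I(\#I/K)^2=O(1)$. So Lemma 4 applies with $Z=\tilde O(N)$, $J=\tilde O(1)$ and $\beta=\varepsilon+d/K$.

**Step 6: regret and budget.** The regret is $\tilde O(T\varepsilon+\sqrt{Tu_0}/\varepsilon)$. The choice of $u_0$ gives $T\varepsilon^4\ge u_0/C$. So the regret is

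$$\tilde O(T\varepsilon)=\tilde O\big((T^{3k}/V)^{1/(4k-1)}\big).$$

The money lost in a round lies in $[0,d]$ and has conditional mean at most $2dr+d\varepsilon\le3dr$. By Lemma 3, with probability $1-O(T^{-4})$ the total loss is at most $3V/4+O(L)$. On this event the safeguard is never triggered. ∎

## 5. Upper bound for small subsidies

Let $V\le T^{3/4}$. For a large constant $C_2$, set

$$R=\max\Big\{T^{3/4},\ \min\big\{T^{k/(k+1)},\ (C_2TL/V)^{k/(k+2)}\big\}\Big\}.$$

We describe a first phase that ends when the profit reaches $R$ or time runs out. The learner then runs Proposition 5 with subsidy $T^{3/4}$, paid from this profit. It suffices to show that the first phase respects the budget and has regret $\tilde O(R)$.

### The first phase

In this section a *scale* is a power of two $\rho\in[R/T,1]$. It is *fine* if $\rho<\rho_0:=R^{-1/k}$. Let $\Gamma_\rho=\{x^\rho:g(x)=0\}$. This set has at most $C\rho^{-k-1}$ points.

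Keep a list $S_\rho\subseteq\Gamma_\rho$ with $n_\rho=\lceil C_1R/\rho\rceil$ slots. Choose $C_1\ge2^d$ so large that $\Gamma_\rho$ fits whenever $\rho$ is not fine, and set $S_\rho=\Gamma_\rho$ for those scales. The lists at fine scales start empty.

The *twins* of $x\in\Gamma_\rho$ are the offers $x-9d\rho\,e_i$ for $i=1,\dots,d$. An accepted twin earns at least $8d\rho$, while $x$ itself loses at most $d\rho$. Since $|x-c|\ge g(c)$ for $c\le x$,

$$c\le x\ \text{ and }\ g(c)\ge9d^2\rho\quad\Longrightarrow\quad\text{some twin of $x$ is accepted.}\tag{5}$$

In each round, choose uniformly among the following $O(L)$ tasks. Pass if the selected slot is empty or the selected offer has a negative coordinate.

- **Probe($\rho$)**, for each $\rho$ such that $\rho/2$ is a fine scale. Pick a uniform slot of $S_\rho$, holding $x$, and post a uniform choice among $x$ and its twins. If $x$ itself is posted and accepted, call this a *hit*. After a hit, add to $S_{\rho/2}$ the unlisted points $y\in\Gamma_{\rho/2}$ with $y^\rho=x$. There are at most $2^d$ of them.
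- **Earn($\rho$)**, for each scale. This is a variant of Exp3 [1]. There are $n=dn_\rho$ arms, one for each slot and twin, with weights $w(a)$ initially $1$ and total weight $W$. Play arm $a$ with probability $p(a)=\frac{w(a)}{2W}+\frac1{2n}$. If it is accepted, multiply $w(a)$ by $1+\frac1{2np(a)}$.

If a list overflows while the profit is below $R$, pass forever.

We apply Lemma 3 to $O(TL)$ processes, all stopped when the phase ends or the learner begins passing forever. The arguments below hold on the event that all these bounds are valid.

### The budget

If there is no fine scale, the phase never loses money and no list changes. Suppose there is one. Then $T\rho_0/R>1$, so $R<T^{k/(k+1)}$. By the definition of $R$,

$$V\ge C_2LT\rho_0^2/R.$$

Let $H_\rho$ and $H'_\rho$ count the hits and the accepted twins so far in Probe($\rho$). If $g(c_t)\ge9d^2\rho$, then by (5) an accepted twin is at least as likely as a hit. Otherwise at most $C$ points of $\Gamma_\rho$ lie above $c_t$, so a hit has probability at most $C/n_\rho$. Lemma 3 gives, at all times,

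$$H_\rho\le4H'_\rho+C(T\rho/R+L).$$

The profit of Probe($\rho$) is therefore at least

$$8d\rho H'_\rho-d\rho H_\rho\ge\rho H_\rho-C\rho\,(T\rho/R+L).$$

Probing occurs only at scales $\rho<2\rho_0$. Summing over them and taking $C_2$ large gives

$$\text{total profit}\ \ge\ \text{profit from Earn}+\sum_\rho\rho H_\rho-(V-2d\rho_0).\tag{6}$$

One offer loses at most $2d\rho_0$, so the safeguard is never triggered. An overflow of $S_{\rho/2}$ requires $2^dH_\rho>n_{\rho/2}$, and hence $\rho H_\rho>2R$. By (6), the profit would then already be at least $R$.

### The regret

The phase ends with profit at most $R+d$, so the Earn tasks collect at most $3R$. In particular, Earn($\rho$) has at most $3n$ acceptances. Each multiplies $W$ by at most $1+1/n$. Thus $\ln w(a)=O(L)$ for every arm $a$.

In any round in which arm $a$ would be accepted, $\ln w(a)$ grows by at least $1/(CLn)$ in conditional expectation. By Lemma 3, there are $O(L^2n_\rho)$ such rounds for each arm.

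Let $x$ be the best fixed offer, with $g(x)=0$. Call a round *good* if $c_t\le x$. While $x^\rho$ is listed and $x^{\rho/2}$ is not, each good round lists $x^{\rho/2}$ with probability at least $1/(CLn_\rho)$. By Lemma 3, this stage lasts $O(L^2n_\rho)$ good rounds. Summing a geometric series, at most $O(L^2n_\rho)$ good rounds occur before $x^\rho$ is listed.

Once $x^\rho$ is listed, (5) shows that one of its $d$ arms would be accepted in each good round with $g(c_t)\ge9d^2\rho$. So the phase contains $O(L^2n_\rho)$ good rounds with $g(c_t)\ge9d^2\rho$.

Good rounds with $g(c_t)<18d^2R/T$ contribute $O(R)$ to the GFT of $x$. Every other good round has $9d^2\rho\le g(c_t)<18d^2\rho$ for some scale $\rho$. The GFT of $x$ during the phase is therefore at most

$$O(R)+\sum_\rho O(\rho L^2n_\rho)=O(L^3R).$$

The learner's GFT is at least its profit, which is at least $-V\ge-R$. This proves the upper bound in the first row of Theorem 1. ∎

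## 6. Lower bounds for gains from trade

We use two standard reductions here and in Section 7.

**Choice of $\tau$.** For any real $\tau'\in(0,d)$, the map

$$c\mapsto\frac{\tau-\tau'/d}{d}\,\mathbf 1+\frac cd$$

embeds the problem with parameter $\tau'$ into ours and divides all payoffs by $d$. Lowering an offer to the upper faces of the embedded cube preserves trades and cannot reduce profit. An offer below the cube in some coordinate never trades. So we may choose $\tau\in(0,d)$ freely, provided we also give the learner an offer that never trades. The resulting factor $d$ in $V$ affects only constants.

**Change of measure.** Suppose two i.i.d. instances have equal trade probabilities outside a set $W$ of offers. Suppose that on $W$ these probabilities differ by at most $\varepsilon$ and are bounded away from $0$ and $1$. The chain rule for relative entropy and Pinsker's inequality give a constant $\delta>0$ with the following property.

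> **(CM)** If the expected number of offers in $W$ under the first instance is at most $\delta/\varepsilon^2$, then the expectations of any $[0,T]$-valued function of the learner's history differ by at most $T/4$ between the instances.

### 6.1 Small subsidies

Let $\gamma=\max\{T^{-1/(k+1)},(V/T)^{1/(k+2)}\}$. The minimum in the first row of Theorem 1 equals $\gamma^{-k}$. We prove regret $\Omega(\gamma^{-k})$ when $\gamma^{-k}\ge T^{3/4}$. The term $T^{3/4}$ comes from Section 6.2.

Take $\tau=1$. Let $\nu$ be uniform on the simplex $\{c\ge0:|c|=1-\gamma\}$, which has dimension $k+1$. Comparing volumes of simplices, an offer $x$ trades with probability

$$p(x)\le\big(2(\gamma-g(x))_+\big)^{k+1}.$$

Hence $(g(x)+\gamma)\,p(x)\le C\gamma^{k+2}$ for every $x$. On i.i.d. draws from $\nu$, the budget constraint therefore gives

$$\mathbb E[\text{number of trades}]\le V/\gamma+CT\gamma^{k+1}\le C_3T\gamma^{k+1},$$

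for a constant $C_3\ge1$.

Cut time into epochs of length $n=\lfloor\gamma^{-k-1}/(8C_3)\rfloor\le T$. Some complete epoch contains a trade with probability at most $1/4$. Now change the sequence:

- Before this epoch, keep the i.i.d. draws.
- During this epoch, repeat a single fresh draw $\xi\sim\nu$.
- After it, use $c=\mathbf 1$, which offers no positive GFT.

Condition on the learner's random seed and on the history before the epoch. Let $x_1,\dots,x_n$ be its offers in the epoch if all are rejected, and let $P=\sum_sp(x_s)$. With independent draws, a trade occurs with probability at least $1-e^{-P}\ge\frac12\min\{1,P\}$. With the repeated draw, this probability is at most $\min\{1,P\}$. So the modified epoch contains a trade with probability at most $1/2$.

The fixed offer $\xi$ gains at least $n\gamma$. The learner gains at most $\gamma(C_3T\gamma^{k+1}+n/2)$ in expectation. Since $T\gamma^{k+1}\le T^{1/4}=o(n)$, the regret is $\Omega(n\gamma)=\Omega(\gamma^{-k})$. ∎

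### 6.2 Large subsidies

Take $\tau=5/4$ and $n=d-1=k+1$. Write offers as $(y_0,y)$ with $y\in[0,1]^n$. Our distributions use two building blocks.

- A *token* of mass $s$ at $b$, where $|b|\le1/2$, puts mass $s(\frac14+|b|)$ on $(0,b)$ and mass $s(\frac34-|b|)$ on $(1,b)$. Both masses are at least $s/4$. If both atoms trade, they contribute exactly $s/2$ to the expected GFT.
- A *trap* is an atom $(1,b)$ with $|b|>1/4$. Whenever it trades, both GFT and profit are negative.

A *base instance* has mass $1/4$ at each of $(0,0)$ and $(1,0)$. It also has tokens and traps of total mass at most $1/100$. The remaining mass is on the extra trap $(1,\mathbf 1)$.

Fix $\kappa\in[0,1/(100d)]$. Let $\Lambda$ denote the expected value of $\mathrm{GFT}+\kappa\,\mathrm{Profit}$, as a function of the offer.

**Lemma 6.** Suppose a base instance satisfies $\Lambda(1,y)\le v$ for all $y$. Suppose there are $m\ge12$ disjoint boxes $P=\prod_i[a_i,b_i)$ such that:

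1. each corner of $P$ carries a token of mass $4\varepsilon$;
2. $P$ contains a point $y$ with $|y|=1/4$ and $\Lambda(1,y)=v$.

Then every learner with subsidy $V$ has regret at least $\frac1C\min\{m/\varepsilon^2,\varepsilon T\}-\kappa V$ on some instance.

*Proof.* Give the corners of $P$ their inclusion–exclusion signs, so that the signed number of corners $b\le y$ is $\mathbf 1_P(y)$. Define instance $P$ by moving signed mass $\pm\varepsilon$ from $(1,b)$ to $(0,b)$ at each corner $b$. This has two effects.

- For $y_0=1$, the trade probability is unchanged, and $\Lambda$ increases by $\varepsilon\mathbf 1_P(y)$.
- For $y_0<1$, the trade probability increases by $\varepsilon\mathbf 1_P(y)$ and stays in $[1/4,1/2]$.

We have $v\ge\Lambda(1,0)\ge3/8$. In every instance, an offer with $y_0<1$ has $\Lambda\le\frac5{16}+\frac1{40}\le v-\frac1{32}$. The same holds for the offer that never trades.

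The benchmark gains at least $v$ per round in the base instance and at least $v+\varepsilon$ in instance $P$. By the budget constraint, the learner's expected GFT is at most $\mathbb E\sum_t\Lambda(x_t)+\kappa V$.

Let $N_P$ count the offers with $y_0<1$ and $y\in P$. Let $N'_P$ count those with $y_0=1$ and $y\in P$. The regret in the base instance is at least $\frac1{32}\sum_P\mathbb EN_P-\kappa V$. So we are done unless $\sum_P\mathbb EN_P\le\delta m/(3\varepsilon^2)$.

In that case some $P$ has both $\mathbb EN_P\le\delta/\varepsilon^2$ and $\mathbb EN'_P\le3T/m\le T/4$. By (CM), $\mathbb EN'_P\le T/2$ in instance $P$. The regret there is at least $\varepsilon T/2-\kappa V$. ∎

Both applications of the lemma use the following geometry. For an integer $q$ and a small mesh $\rho\asymp1/q$, let

$$\mathcal B=\{a\in\rho\,\mathbb Z_{\ge0}^n:\ q\rho\le|a|\le(q+n)\rho\}.$$

Call $a\in\mathcal B$ a *bottom* point if $|a|=q\rho$, and an *upper* point otherwise. There are $\Theta(\rho^{-k})$ points of each kind. Let $N_0$ and $N_1$ count the bottom and upper points that are at most $y$.

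If a bottom point $a\le y$ has $y\notin a+[0,\rho)^n$, then $a+\rho e_i\le y$ for some $i$. Each upper point arises in this way from at most $n$ bottom points. Therefore:

- if $N_1=0$, then $N_0\le1$, and any bottom point $a\le y$ satisfies $y\in a+[0,\rho)^n$;
- if $N_1\ge1$, then $N_0+N_1\le dN_1$.

Let $s=\rho^k/C_4$, and put a trap of mass $2ds$ at $(1,a)$ for each upper point $a$. For large $C_4$ and small $\rho$, both constructions below are valid base instances.

**Unlimited subsidy.** Take $\kappa=0$ and $\rho=1/(4q)$. Put a token of mass $s\rho$ at each point of $\mathcal B$. Then

$$\Lambda(1,y)\le\tfrac38+(N_0+N_1)\,s\rho/2-2ds\rho N_1\le\tfrac38+s\rho/2,$$

with equality at bottom points.

Apply Lemma 6 to the boxes $a+[0,\rho)^n$ for bottom points $a$. Here $m\asymp\rho^{-k}$ and $\varepsilon\asymp\rho^{k+1}$. Choosing $\rho\asymp T^{-1/(4k+3)}$ gives regret $\Omega(T^{(3k+2)/(4k+3)})$ for every $V$.

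**Intermediate subsidy.** Take $\rho=1/(4q+2)$, so that $q\rho=\frac14-\frac\rho2$. Let $r=\rho/(2M)$ for an integer $M\ge1$, and let $\kappa=2s/(2+s)\le s$. Place the following tokens:

- mass $s\rho$ at $j\rho e_i$, for $1\le i\le n$ and $1\le j\le q$;
- mass $sr$ at each of $a+jre_1$ and $a+jre_2$, for $a\in\mathcal B$ and $1\le j\le2M$.

Let $\Phi(y)$ be the total mass of tokens at points $b\le y$. Tokens of the first kind contribute at most $s\rho\sum_i\lfloor y_i/\rho\rfloor$. Those attached to a point $a\le y$ contribute at most $\min\{2s\rho,\ s|y-a|\}$. The two cases for $N_1$ give

$$\Phi(y)\le s|y|+2ds\rho N_1.$$

Put $t=\frac14-|y|$, the profit per trade of the offer $(1,y)$. Then $\frac12+\kappa t\ge0$. Also $t<0$ whenever a trap trades, and each trap has surplus at most $-\rho/2$. Hence

$$\begin{aligned}\Lambda(1,y)&\le\tfrac38+\tfrac{\kappa t}2+(\tfrac12+\kappa t)\Phi(y)-ds\rho N_1\\&\le\tfrac38+\tfrac{\kappa t}2+(\tfrac12+\kappa t)\,s\,(\tfrac14-t)\\&=\tfrac38+\tfrac s8-\kappa st^2 .\end{aligned}$$

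So we may take $v=\frac38+\frac s8$. For each bottom point $a$ and each $1\le j\le M$, use the box

$$P=a+jre_1+[0,r)\times[0,\rho)^{n-1}.$$

These boxes are disjoint, and their corners carry tokens of mass $sr$. The point $y=a+jre_1+(M-j)re_2$ lies in $P$. It has $|y|=\frac14$ and $\Phi(y)=s/4$, so $\Lambda(1,y)=v$. Lemma 6 therefore applies with $\varepsilon=sr/4$ and $m\asymp\rho^{1-k}/r$.

Now let $V\ge T^{3/4}$ and $r_0=C_5V/T$, with $C_5$ large. Choose $\rho$ within a factor of two of $(r_0^4T)^{-1/(4k-1)}$. This is small because $r_0^4T\ge C_5^4$.

If $r_0>\rho/2$, then $V=\Omega(T^{(4k+2)/(4k+3)})$, and the bound for unlimited subsidy suffices. Otherwise choose $M$ so that $r\in[r_0,2r_0]$. Then $m/\varepsilon^2\asymp\varepsilon T$, with constants independent of $C_5$, while $\kappa V\le4\varepsilon T/C_5$. For large $C_5$, the regret is

$$\Omega(\varepsilon T)=\Omega(\rho^kV)=\Omega\big((T^{3k}/V)^{1/(4k-1)}\big).$$

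At $V=T^{3/4}$ this is $\Omega(T^{3/4})$, which then holds for all smaller $V$ as well. This completes the proof of Theorem 1. ∎

## 7. The lower bound for profit

We hide an atom on a hyperplane of optimal offers. We then cancel its effect on the trade probability everywhere except in a thin region.

Take $\tau=d/2+1$, $\alpha=1-3/d$ and $\varepsilon=T^{-1/(3+\alpha)}$.

**The base instance.** Let $\mu$ have independent coordinates, each with distribution function $e^{s-1}$ on $[0,1]$. An offer $y$ trades with probability $F(y)=e^{|y|-d}$. With $u=|y|-d/2$, its expected profit is $e^{-d/2}(1-u)e^u$. The maximum is at $u=0$. For $u\ge0$, the gap from the maximum is

$$\Delta(y)=e^{-d/2}\int_0^use^s\,ds\ge e^{-d/2}u^2/2.$$

**The perturbations.** Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. For $\theta>0$ define the smooth function

$$S(t)=\psi\Big(\theta^{-1}\prod_i(t_i)_+\Big).$$

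On the positive orthant,

$$\partial_1\cdots\partial_dS=\theta^{-1}\psi_d\Big(\theta^{-1}\prod_it_i\Big),\qquad\text{where }\ \psi_1=\psi',\quad \psi_{j+1}(s)=(s\psi_j(s))'.$$

This derivative vanishes outside the positive orthant and is bounded in absolute value by $C/\theta$.

For $\xi\in\Sigma:=\{\xi\in[\frac14,\frac34]^d:|\xi|=d/2\}$, define a measure on $[0,1]^d$ by

$$\mu_\xi=\mu+\varepsilon\,\delta_\xi-\varepsilon\,(\partial_1\cdots\partial_dS)(c-\xi)\,dc,$$

where $\delta_\xi$ is the unit atom at $\xi$.

The absolutely continuous part of $\mu$ has density at least $e^{-d}$. So $\mu_\xi\ge0$ if $\theta=C_6\varepsilon$ with $C_6$ large. Its total mass is $1$, since $S(\mathbf 1-\xi)=1$ for large $T$.

Under $\mu_\xi$, an offer $y$ trades with probability $F(y)+h_\xi(y)$, where

$$h_\xi(y)=\varepsilon\big(\mathbf 1\{y\ge\xi\}-S(y-\xi)\big)\in[0,\varepsilon].$$

We have $h_\xi(\xi)=\varepsilon$, and $h_\xi$ vanishes outside

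$$W_\xi=\Big\{y\ge\xi:\ \prod_i(y_i-\xi_i)<\theta\Big\}.$$

On $W_\xi$ some coordinate is at most $7/8$, so $F\in[e^{-d},e^{-1/8}]$ there. Thus (CM) applies with $W=W_\xi$.

**The cost of information.** Draw $\xi$ uniformly from $\Sigma$, and fix $y$. If $u\le0$, then $y\in W_\xi$ has probability zero. If $u>0$, then

$$\Pr_\xi[y\in W_\xi]\le C\int_{t\ge0,\ |t|=u}\Big(\frac\theta{\prod_it_i}\Big)^{\alpha}dt\le C\theta^\alpha u^{d-1-d\alpha}=C\theta^\alpha u^2\le C\varepsilon^\alpha\Delta(y).\tag{7}$$

The integral is a Dirichlet integral, and it is finite because $\alpha<1$.

**Conclusion.** Let $N_\xi$ count the learner's offers in $W_\xi$. Suppose its regret under $\mu$ is at most $\varepsilon T/C_7=\varepsilon^{-2-\alpha}/C_7$. For large $C_7$, inequality (7) gives a point $\xi$ with $\mathbb EN_\xi\le\delta/\varepsilon^2\le T/4$. By (CM), $\mathbb EN_\xi\le T/2$ under $\mu_\xi$.

Under $\mu_\xi$, the offer $\xi$ earns $e^{-d/2}+\varepsilon$, since $g(\xi)=1$. Any offer $y$ earns at most $e^{-d/2}+\varepsilon\mathbf 1\{y\in W_\xi\}$, since $g\le1$ on $W_\xi$. So the regret under $\mu_\xi$ is at least $\varepsilon T/2$.

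Some instance therefore has regret $\Omega(\varepsilon T)=\Omega(T^{(3d-3)/(4d-3)})$. This completes the proof of Theorem 2. ∎
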